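\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}

\title{Dividing partitions and free subgroups in NIP groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent\textbf{Abstract:} A subset of a group $G$ `$G$-divides' if, for some $k$, it has an infinite $k$-inconsistent family of left translates. Stonestrom proved that a group definable in an NIP theory is either definably amenable or a finite union of definable $G$-dividing sets. We show that the number of sets and the number $k$ can each be lowered to the least possible value. If $G$ is not definably amenable, then it is the union of \emph{two} definable $G$-dividing sets, and it is also a finite union of definable sets with infinitely many \emph{pairwise disjoint} translates. Moreover, $G$ has a classical paradoxical decomposition into definable pieces, and $G(M)$ contains a nonabelian free group for every model $M$. In particular, NIP groups satisfying a nontrivial law are definably amenable. The two-set theorem and the paradoxical decomposition hold for all null flows, and so need only local NIP. Finally, we address Stonestrom's question about tame flows: one form of his theorem extends to them, and another is false.

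\medskip\noindent\textbf{Notation:} $T$ is a complete NIP theory with monster model $\FC$, and $G$ is a $\varnothing$-definable group, identified with $G(\FC)$. Definable sets may have parameters, and $S_G(M)$ is the space of types over $M$ concentrated on $G$. The letter $\Gamma$ denotes an abstract group, and a $\Gamma$-flow is a nonempty compact Hausdorff space on which $\Gamma$ acts by homeomorphisms. A `measure' on a flow is a regular Borel probability measure. For an ultrafilter $p\in\beta\Gamma$ and a point $x$ of a flow we put $px=\lim_{g\to p}gx$, and `for $p$-most $g$' means `for all $g$ in some member of $p$'. We write $[n]=\{1,\dots,n\}$.\par}

\section{Introduction}

A definable group is \emph{definably amenable} if its definable subsets carry a left-invariant finitely additive probability measure. In NIP theories the groups with this property have a detailed structure theory, developed in \cite{HPP,HP,CS}. This paper is about the NIP groups that fail to have it, of which $\mathrm{SL}_2(\mathbb R)$ in the real field is the basic example.

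There is one evident obstruction to an invariant measure. Say that a subset $D$ of a $\Gamma$-set \emph{$k$-divides} if there are $g_1,g_2,\dots\in\Gamma$ such that no point lies in $g_iD$ for $k$ different indices $i$, and that $D$ \emph{divides} if it $k$-divides for some $k$. For $G$ acting on itself this is `$G$-dividing', and a type is `f-generic' if it contains no dividing formula. A dividing set has measure $0$ for every invariant measure. Answering a question of Chernikov and Simon \cite{CS}, and extending a theorem of Hrushovski and Pillay \cite{HP}, Stonestrom \cite{St} proved that an NIP group with a global f-generic type is definably amenable. Equivalently, an NIP group that is not definably amenable is a finite union of definable dividing sets. The theorem fails for simple theories \cite{seven}, and Chernikov has recently shown that in such theories even a global type with bounded orbit does not give an invariant measure \cite{Ch}.

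As recalled in \cite{St}, the group $\mathrm{SL}_2(\mathbb R)$ is a union of two definable sets, each of which $2$-divides. The theorem of \cite{St} bounds neither the number of sets nor $k$. Our main result is that each can always be made equal to $2$.

\begin{theorem}\label{main}
For a group $G$ definable in an NIP theory, the following are equivalent.
\begin{enumerate}
\item $G$ is not definably amenable.
\item There is a definable $D\subseteq G$ such that both $D$ and $G\setminus D$ divide.
\item $G$ is a finite union of definable sets, each of which has infinitely many pairwise disjoint left translates.
\item There are pairwise disjoint definable sets $A_1,\dots,A_k,B_1,\dots,B_k\subseteq G$ and elements $g_i,h_i\in G$ with $G=\bigcup_i g_iA_i=\bigcup_i h_iB_i$.
\end{enumerate}
\end{theorem}

Each of (2)--(4) clearly implies (1). The converses are given by Corollary \ref{two sets} and Theorem \ref{free}, whose proofs do not use the theorem of \cite{St}. Both occurrences of the number $2$ are optimal, since $G$ does not divide and only the empty set $1$-divides. Condition (4) is a paradoxical decomposition in the classical sense. For arbitrary definable groups, \cite[Proposition 5.4]{HPP} provides only a weaker kind of decomposition, involving formal sums of definable sets; see \cite[Section 4]{seven}.

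The disjoint translates in (3) will be indexed by a free subgroup of $G$, and the same argument gives a positive answer to the von Neumann--Day problem for NIP groups.

\begin{theorem}\label{vN}
If $G$ is definable in an NIP theory and is not definably amenable, then $G(M)$ contains a free group of rank $2$ for every model $M$. In particular, an NIP group that satisfies a nontrivial law, for example one of finite exponent, is definably amenable.
\end{theorem}

This is part of Theorem \ref{free}. It strengthens the familiar observation that $G$ is definably amenable when some $G(M)$ is amenable.

Conditions (2) and (4) come from a statement in topological dynamics. The flows $S_G(M)$ are \emph{null}, which is the uniform version of \emph{tame}; see Section \ref{tame and null}.

\begin{theorem}\label{null intro}
A null flow with no invariant measure is the union of two open dividing sets, and has a paradoxical decomposition with open pieces. If the flow is zero-dimensional, all these sets can be taken clopen.
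\end{theorem}

This follows from Theorem \ref{null theorem}. It applies to a single NIP formula in an arbitrary theory, and to type spaces in continuous NIP theories. The introduction of \cite{St} asks for an analogue of its main result in tame flows, with a notion of dividing for continuous functions. Say that a continuous $f\geq0$ \emph{weakly divides} if $0$ is in the pointwise closure of its translates. For indicator functions of clopen sets in null flows this is the same as dividing. Two forms of Stonestrom's theorem, equivalent for definable groups, now behave differently.

\begin{theorem}
If the weakly dividing functions on a tame flow are closed under pairwise maxima, then the flow has an invariant measure. However, there is a tame subshift with no invariant measure that has a point $z$ such that no neighbourhood of $z$ divides, and no $f\geq 0$ with $f(z)>0$ weakly divides.
\end{theorem}

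These are Theorems \ref{tame positive} and \ref{tame negative}. In particular, `null' cannot be replaced by `tame' in the first assertion of Theorem \ref{null intro}.

Our method is to follow a random walk on the group. The main outside tools are Furstenberg's theory of stationary measures and the uniform ergodic theorem of Adams and Nobel \cite{AN}, in the form due to van Handel \cite{vH}. The closest dynamical work is Glasner's structure theorem for minimal tame flows \cite{Gl18}, which we do not use. Our ping-pong argument is in the tradition of Margulis's theorem on the circle \cite{Mar} and of the random constructions in \cite{Aoun,MM,GV}.

Two natural statements remain unproved. We do not know whether (2) and (3) can be achieved at once, by a partition into two definable $2$-dividing sets. We also do not know whether every group having a tame flow with no invariant measure contains a nonabelian free group.

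\section{Preliminaries}

\subsection{Tame and null flows}\label{tame and null}
Let $X$ be compact, let $\HH\subseteq C(X)$ be uniformly bounded, and let $\alpha<\beta$. Functions $h_1,\dots,h_n$ are \emph{$(\alpha,\beta)$-independent} if for every $I\subseteq[n]$ there is $x$ with $h_i(x)\leq\alpha$ for $i\in I$ and $h_i(x)\geq\beta$ for $i\notin I$. An infinite sequence is $(\alpha,\beta)$-independent if its initial segments are. Exchanging the roles of points and functions defines when $\HH$ \emph{$(\alpha,\beta)$-shatters} a finite set of points.

The family $\HH$ is \emph{tame} if it contains no infinite $(\alpha,\beta)$-independent sequence for any $\alpha<\beta$. It is \emph{null} if for all $\alpha<\beta$ there is a finite bound on the length of such sequences. A flow $X$ is tame, respectively null, if $\{f\circ g:g\in\Gamma\}$ is so for every $f\in C(X)$; see \cite{KL}. Both properties pass to subgroups, subflows and factors.

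\begin{fact}\label{families}
\begin{enumerate}
\item $\HH$ is tame if and only if every sequence in $\HH$ has a pointwise convergent subsequence \cite{Ros}.
\item $\HH$ is null if and only if, for all $\alpha<\beta$, the sets it $(\alpha,\beta)$-shatters have bounded size \cite{Ass}.
\item If $\HH$ is null, so is its absolutely convex hull. If $X$ is metrizable, the same holds for `tame'.
\end{enumerate}
\end{fact}

Part (3) holds because the null families are the uniform Glivenko--Cantelli classes \cite{ABCH}, and the tame families are those that are totally bounded in $L^1$ of every measure \cite[Theorem 1.3]{vH}. It follows by uniform approximation that a zero-dimensional flow is null if the translates of each clopen set have finite VC-dimension. So $S_G(M)$ is a null $G(M)$-flow. We also need the following part of \cite[Theorem 1.3]{vH}.

\begin{fact}\label{brackets}
Let $Z$ be compact metrizable, $\mathcal F\subseteq C(Z)$ countable and tame, $\lambda$ a measure on $Z$, and $\varepsilon>0$. There are finitely many pairs $l\leq u$ of bounded Borel functions, each with $\int(u-l)\,d\lambda\leq\varepsilon$, such that every $f\in\mathcal F$ satisfies $l\leq f\leq u$ for one of the pairs.
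\end{fact}

\begin{lemma}\label{baire}
Let $X$ be compact metrizable, and let $(u_n),(v_n)$ be sequences in a tame family. Suppose that $u_n\to\alpha$ on a dense set and $v_n\to\beta$ on a dense set, where $\alpha,\beta\in\mathbb R$. Then there are a point $x$ and a subsequence along which $u_n(x)\to\alpha$ and $v_n(x)\to\beta$.
\end{lemma}
\begin{proof}
Pass to a subsequence along which both sequences converge pointwise. By Baire's theorem the two limits have a common point of continuity.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{coboundary}
A $\Gamma$-flow $X$ has no invariant measure if and only if there are $f_1,\dots,f_r\in C(X)$ and $s_1,\dots,s_r\in\Gamma$ with
\begin{equation}\label{witness}
\sum_{i\in[r]}\big(f_i(s_ix)-f_i(x)\big)\geq1\qquad\text{for all }x\in X.
\end{equation}
In that case, for some countable $\Gamma_0\leq\Gamma$, the $\Gamma_0$-flow $X$ has a metrizable factor with no invariant measure.
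\end{lemma}
\begin{proof}
If the span of the functions $f\circ g-f$ misses the open cone of strictly positive functions, then Hahn--Banach gives an invariant measure. The converse follows by integrating (\ref{witness}). For the last assertion, let the $s_i$ generate $\Gamma_0$, and take the factor defined by the $\Gamma_0$-translates of the $f_i$.
\end{proof}

\subsection{Random walks}
Let $\Gamma$ be countable. Call a probability measure $\mu$ on $\Gamma$ \emph{admissible} if it is symmetric and has full support. Let $\omega=(\omega_1,\omega_2,\dots)$ be a sequence of independent $\mu$-random elements, and put
\[w_n=\omega_1\cdots\omega_n,\qquad \omega^{(n)}=(\omega_{n+1},\omega_{n+2},\dots).\]
A measure $\nu$ on a flow is \emph{stationary} if $\sum_g\mu(g)\,g\nu=\nu$. It is \emph{extreme} if it is an extreme point of the set of stationary measures. For the following see \cite{Fur} or \cite[Chapter 2]{BQ}.

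\begin{fact}\label{walks}
Let $X$ be a metrizable flow and let $\mu$ be admissible.
\begin{enumerate}
\item Every nonempty closed convex invariant set of measures on $X$ contains a stationary measure. Stationary measures are quasi-invariant.
\item If $\nu$ is stationary, then $\nu_\omega=\lim_n w_n\nu$ exists almost surely, $\nu_\omega=w_n\nu_{\omega^{(n)}}$, and $\mathbb E\,\nu_\omega=\nu$.
\item If $\nu$ is extreme, then invariant Borel sets have measure $0$ or $1$. If also $x$ has law $\nu$ and is independent of $\omega$, then the process $(\omega_n,w_{n-1}^{-1}x)_{n\geq1}$ is stationary and ergodic, with marginal $\mu\otimes\nu$.
\end{enumerate}
\end{fact}

A stationary measure $\eta$ is a \emph{boundary} if $\eta_\omega$ is almost surely a point mass $\delta_{y(\omega)}$. Then, for each Borel set $A$,
\begin{equation}\label{levy}
w_n\eta(A)=\pr\big(y(\omega)\in A\mid\omega_1,\dots,\omega_n\big)\longrightarrow 1_A(y(\omega))\quad\text{almost surely}.
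\end{equation}
Hence the image of a boundary under an equivariant Borel map is a boundary. Also, for each finite Borel partition $\PP$ and each $\delta>0$, there are $k$ and $c:\Gamma^k\to\PP$ with $\pr(y(\omega)\notin c(\omega_1,\dots,\omega_k))<\delta$. We call $c$ a \emph{$\delta$-predictor} for $\PP$.

A flow is \emph{strongly proximal} if the orbit closure of every measure on it contains a point mass.

\begin{fact}[{\cite[Chapter III]{Gl76}}]\label{proximal}
The space of measures on any flow has a minimal strongly proximal subflow.
\end{fact}

\subsection{Two facts about NIP theories}
A subset of $M^n$ is \emph{externally definable} if it is the trace on $M$ of a $\FC$-definable set.

\begin{fact}\label{nip}
Let $M\prec\FC$ be small.
\begin{enumerate}
\item Projections of externally definable sets are externally definable \cite{Sh}.
\item A consistent partial type over $\FC$ that is invariant under $\mathrm{Aut}(\FC/M)$ extends to a global $M$-invariant type.
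\end{enumerate}
\end{fact}

Part (2) is the argument of \cite[Lemma 3.2]{St}. Such a partial type does not divide over $M$, so it does not fork over $M$ by \cite{CK}, and its global non-forking extensions are $M$-invariant.

\section{Results}

\subsection{A criterion for dividing}
We first turn pointwise information into $k$-inconsistency.

\begin{lemma}\label{criterion}
Let $X$ be a flow, let $\HH\subseteq C(X)$ be closed under translation, and suppose that no $k$ members of $\HH$ are $(\alpha,\beta)$-independent. For $i\in[k]$, let $p_i\in\beta\Gamma$, and let $C_i$ be a finite union of sets $\{h\geq\beta\}$, where $h\in\HH$ and $h<\alpha$ on $p_iX$. Then for $p_1$-most $g_1$, \dots, for $p_k$-most $g_k$, we have $\bigcap_ig_i^{-1}C_i=\varnothing$. Moreover, each $C_i$ $k$-divides.
\end{lemma}
\begin{proof}
The iterated quantifier defines an ultrafilter on $\Gamma^k$, so for the first assertion we may assume $C_i=\{h_i\geq\beta\}$. Call a closed set $W$ \emph{$i$-large} if, for $p_i$-most $g_i$, \dots, for $p_k$-most $g_k$, it meets $\bigcap_{j\geq i}g_j^{-1}C_j$. Thus `$(k+1)$-large' means nonempty. If a finite union of closed sets is $i$-large, then so is one of them.

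Let $W$ be $i$-large, with $i\leq k$. By definition, $W\cap\{h_i\circ g\geq\beta\}$ is $(i+1)$-large for $p_i$-most $g$. So $W$ is $(i+1)$-large. By compactness there is $x\in W$ such that $W\cap N$ is $(i+1)$-large for every closed neighbourhood $N$ of $x$. Since $h_i(p_ix)<\alpha$, the set $\{h_i\circ g\leq\alpha\}$ is such a neighbourhood for $p_i$-most $g$. So for $p_i$-most $g$, both $W\cap\{h_i\circ g\geq\beta\}$ and $W\cap\{h_i\circ g\leq\alpha\}$ are $(i+1)$-large.

If the first assertion fails, then $X$ is $1$-large. We can then choose $g_1,\dots,g_k$ in turn so that the $2^i$ sets cut out by the first $i$ choices are all $(i+1)$-large. The functions $h_i\circ g_i$ are $(\alpha,\beta)$-independent, a contradiction.

For the second assertion, apply the first with all the pairs $(p_i,C_i)$ equal to one pair $(p,C)$. Call a tuple of length at most $k$ promising if $p$-most of its extensions to length $k$ give an empty intersection. We can choose $g_1,g_2,\dots$ recursively so that every subsequence of length at most $k$ is promising. Then the sets $g_n^{-1}C$ show that $C$ $k$-divides.
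\end{proof}

\subsection{Averages along a random path}
In this subsection $\Gamma$ is countable, $\mu$ is admissible, and $X$ is a metrizable flow with no invariant measure. Fix $f_i,s_i$ as in (\ref{witness}), and let $e_i=1_{\{s_i\}}/\mu(s_i)-1$. This is a bounded function on $\Gamma$ with $\mu$-mean zero. For $x\in X$ write $x_n=w_n^{-1}x$, and define random continuous functions
\[A_N(x)=\frac1N\sum_{n\in[N]}\sum_{i\in[r]}e_i(\omega_n)f_i(x_{n-1}),\qquad B_N(x)=\frac1N\sum_{n\in[N]}\sum_{i\in[r]}e_i(\omega_n)f_i(s_ix_n).\]
Since $x_{n-1}=\omega_nx_n$ and $e_i+1$ vanishes off $s_i$, we have
\[e_i(\omega_n)\big(f_i(x_{n-1})-f_i(s_ix_n)\big)=f_i(s_ix_n)-f_i(x_{n-1}).\]
Summing and using (\ref{witness}) gives, for a constant $c$,
\begin{equation}\label{gap}
A_N(x)-B_N(x)\geq1-c/N\qquad\text{for all }x\in X\text{ and all }\omega.
\end{equation}
The point of the definitions is that $A_N$ is small when $x_0$ is independent of the path, while $B_N$ is small when $x_N$ is.

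Let $\HH$ be a multiple of the absolutely convex hull of the constant $1$ and the translates of the $f_i$, large enough to contain all the functions $A_N$, $B_N$ and $4A_N-2$. By Fact \ref{families}, $\HH$ is null if $X$ is null, and tame if $X$ is tame.

A \emph{transversal} for $U\subseteq X$ is a finite set meeting every translate of $U$. Transversals were related to f-genericity in \cite{CS}, by means of the $(p,q)$-theorem.

\begin{proposition}\label{separation}
If $X$ is null, there are $p_1,p_2,\dots\in\beta\Gamma$ such that, for all $i\neq j$, some $h\in\HH$ satisfies $h\leq-1$ on $p_iX$ and $h\geq1$ on $p_jX$.
\end{proposition}
\begin{proof}
Fix a countable base $\mathcal U$ of $X$ closed under finite unions. Choose a sequence $a=(a_j)\in X^{\mathbb N}$ whose terms include a transversal for each $U\in\mathcal U$ that has one. Let $Z$ be the orbit closure of $a$ in $X^{\mathbb N}$. For $z\in Z$, let $K(z)$ be the closure of $\{z_j:j\in\mathbb N\}$. Let $\lambda$ be an extreme stationary measure on $Z$.

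\medskip\noindent\emph{Claim 1: for each $z\in Z$ there is $p\in\beta\Gamma$ with $pX\subseteq K(z)$.}

If $U\in\mathcal U$ has a transversal, then for some $m$ every $ga$ has one of its first $m$ coordinates in $U$. So $\overline U$ meets $K(z)$. Hence the sets $U\in\mathcal U$ with $\overline U\cap K(z)=\varnothing$ have no transversals. They form a directed family covering $X\setminus K(z)$. Therefore the sets $\{g:gx\notin U\}$, for such $U$ and for $x\in X$, have the finite intersection property. Any ultrafilter containing them will do.

\medskip\noindent\emph{Claim 2: let $z$ have law $\lambda$ and be independent of $\omega$, let $e:\Gamma\to\mathbb R$ be bounded with mean zero, and let $f\in C(X)$. Then almost surely}
\[\sup_{x\in K(z)}\Big|\frac1N\sum_{n\in[N]}e(\omega_n)f(w_{n-1}^{-1}x)\Big|\longrightarrow0.\]

Suppose that $m$ of the functions $z\mapsto f(z_j)$ on $Z$ are $(\alpha,\beta)$-independent. As $\Gamma a$ is dense in $Z$, the translates of $f$ then $(\alpha',\beta')$-shatter $m$ of the points $a_j$, whenever $\alpha<\alpha'<\beta'<\beta$. By Fact \ref{families}(2), $m$ is bounded. So Fact \ref{brackets} applies to these functions. Write $e=e^+-e^-$. If $l(z)\leq f(z_j)\leq u(z)$ on $Z$, then $e(g)f(z_j)$ lies between $e^+(g)l(z)-e^-(g)u(z)$ and $e^+(g)u(z)-e^-(g)l(z)$. The $\mu\otimes\lambda$-integrals of these two functions have absolute value at most $\varepsilon\|e\|_\infty$. Apply Birkhoff's theorem to the finitely many functions so obtained, using Fact \ref{walks}(3). It bounds the upper limit of the supremum over the points $x=z_j$ by $\varepsilon\|e\|_\infty$. By continuity this is also the supremum over $K(z)$, and $\varepsilon$ was arbitrary.

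\medskip
Now let $z,z',\omega$ be independent, where $z$ and $z'$ have law $\lambda$, and put $z''=w_Nz'$. By stationarity, $(z,z'')$ has law $\lambda\otimes\lambda$. By Claim 2, $\sup_{K(z)}|A_N|\to0$ in probability.

To estimate $B_N$, reverse the path. The elements $\check\omega_m=\omega_{N+1-m}^{-1}$, $m\in[N]$, are independent with law $\mu$. Let $\check w_m$ be their partial products. For $x\in K(z'')$ we have $x_N\in K(z')$ and
\[B_N(x)=\sum_{i\in[r]}\frac1N\sum_{m\in[N]}e_i(\check\omega_m^{-1})\,f_i(s_i\check w_{m-1}^{-1}x_N).\]
So Claim 2 gives $\sup_{K(z'')}|B_N|\to0$ in probability. By (\ref{gap}), with probability tending to $1$ the function $4A_N-2$ is at most $-1$ on $K(z)$ and at least $1$ on $K(z'')$.

As $N$ and $\omega$ vary there are only countably many functions $4A_N-2$. The pairs in $Z^2$ that are separated in this way by one of them form a Borel set, and we have shown that it has $\lambda\otimes\lambda$-measure $1$. So an independent sequence of $\lambda$-random points is almost surely pairwise separated. Apply Claim 1 to each of its terms.
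\end{proof}

Tameness alone gives a weaker conclusion, which we will use in Sections \ref{free section} and \ref{tame section}.

\begin{proposition}\label{not full}
If $X$ is tame and $\nu$ is stationary, then almost surely $\supp\nu_\omega\neq X$.
\end{proposition}
\begin{proof}
For fixed $x$, the $N$ terms of $A_N(x)$ are bounded martingale differences, so $\mathbb E\,A_N(x)^2=O(1/N)$. Thus, almost surely, $A_{m^2}\to0$ on a countable dense set.

Next choose $\omega$, and then choose $x$ with law $\nu_\omega$. As $\nu_\omega=w_n\nu_{\omega^{(n)}}$, the letter $\omega_n$ is independent of $(\omega^{(n)},x_n)$. This pair determines all the terms of $B_N(x)$ after the $n$-th. So the terms are orthogonal, and $\mathbb E\,B_N(x)^2=O(1/N)$. Thus, almost surely, $B_{m^2}\to0$ at $\nu_\omega$-almost every point.

If $\nu_\omega$ has full support, both sequences tend to $0$ on dense sets. Lemma \ref{baire} then contradicts (\ref{gap}).
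\end{proof}

\subsection{Main result}
\begin{theorem}\label{null theorem}
Let $\Gamma$ be any group and $X$ a null $\Gamma$-flow with no invariant measure. There is $k$ such that, for every $m\geq2$, there are open sets $U_1,\dots,U_m$ with pairwise disjoint closures and the following properties.
\begin{enumerate}
\item Each $X\setminus U_i$ $k$-divides.
\item For every $I\subseteq[m]$ of size $k$ there are $g_i\in\Gamma$ with $X=\bigcup_{i\in I}g_iU_i$.
\end{enumerate}
If $X$ is zero-dimensional, the $U_i$ can be taken clopen.
\end{theorem}
\begin{proof}
Such sets can be pulled back from a factor. So by Lemma \ref{coboundary} we may assume that $\Gamma$ is countable and $X$ is metrizable. Let $\HH$ and $p_i$ be as in Proposition \ref{separation}. Choose $k$ so that no $k$ members of $\HH$ are $(-\frac34,-\frac12)$-independent. For $i\neq j$ choose $h_{ij}\in\HH$ with $h_{ij}\leq-1$ on $p_iX$ and $h_{ij}\geq 1$ on $p_jX$, in such a way that $h_{ji}=-h_{ij}$. Put
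\[U_i=\{x:h_{ij}(x)<-\tfrac12\text{ for all }j\in[m]\setminus\{i\}\}.\]
These sets have pairwise disjoint closures, and Lemma \ref{criterion} applied to their complements gives (1) and (2). If the original flow is zero-dimensional, enlarge the $U_i$ there to pairwise disjoint clopen sets. This preserves (1) and (2).
\end{proof}

Taking $m=2$, the open sets $X\setminus\overline{U_1}$ and $X\setminus\overline{U_2}$ cover $X$ and divide. In the clopen case, $U_1$ and its complement both divide. Taking $m=2k$ gives a paradoxical decomposition. This proves Theorem \ref{null intro}.

\begin{corollary}\label{two sets}
Suppose $G$ is not definably amenable, and let $M$ be any model. Then conditions (2) and (4) of Theorem \ref{main} hold, with $M$-definable sets and with translating elements from $G(M)$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{coboundary} to $S_G(\FC)$. After approximating and rescaling, we may take the $f_i$ to be rational combinations of indicator functions of definable sets. The existence of parameters and elements $s_i$ satisfying (\ref{witness}) is then a first-order statement, so they can be found in $M$. Hence the null flow $S_G(M)$ has no $G(M)$-invariant measure, and Theorem \ref{null theorem} applies.
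\end{proof}

The only use of NIP here was to see that the flow is null. So Theorem \ref{null theorem} also applies to the Stone space of the Boolean algebra generated by the instances of one NIP formula in an arbitrary theory, provided these instances are subsets of a group and are closed under left translation.

\section{Free subgroups and disjoint translates}\label{free section}
Call a subset $D$ of a $\Gamma$-set \emph{freely wandering} if $\Gamma$ has a free subgroup $F$ of rank $2$ such that the sets $wD$, $w\in F$, are pairwise disjoint. Translates of such sets are again freely wandering. We will build a subshift out of an externally definable set, find a freely wandering clopen set in it, and then return to definable sets. In the first two subsections $\Gamma$ is countable.

\subsection{A minimal boundary}
The first lemma is a stationary counterpart of the unique ergodicity of minimal tame flows with an invariant measure \cite{Gl18,HK}.

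\begin{lemma}\label{unique}
If $\mu$ is admissible, a minimal tame metrizable flow has only one stationary measure.
\end{lemma}
\begin{proof}
Let $\nu,\nu'$ be extreme and let $f$ be continuous. By Fact \ref{walks}(3), for almost every $\omega$ the averages $\frac1N\sum_{n<N}f(w_n^{-1}x)$ tend to $\int f\,d\nu$ for $\nu$-almost all $x$, and to $\int f\,d\nu'$ for $\nu'$-almost all $x$. Both measures have full support, by minimality. By Lemma \ref{baire} the two integrals are equal. The Krein--Milman theorem finishes the proof.
\end{proof}

The next construction adapts a device of Kaimanovich and Vershik \cite{KV}.

\begin{lemma}\label{choose mu}
Let $Q$ be a minimal strongly proximal metric flow and $R\subseteq Q$ an invariant meagre $F_\sigma$ set. There is an admissible $\mu$ for which every stationary measure $\eta$ on $Q$ is a boundary with $\eta(R)=0$.
\end{lemma}
\begin{proof}
Write $R$ as an increasing union of closed nowhere dense sets $R_n$, and let $\Gamma=\{\gamma_1,\gamma_2,\dots\}$. We define finitely supported measures $\mu_n$ recursively. Let $F_n$ be the finite set of products of at most $4^n$ elements of $\bigcup_{m<n}\supp\mu_m$. Choose a nonempty open $U_n$ such that, for each $u\in F_n$, the set $uU_n$ misses $R_n$ and has diameter less than $1/n$.

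Take a continuous $0\leq\varphi\leq1_{U_n}$ that attains the value $1$. By minimality and strong proximality, $\sup_g\int\varphi\circ g\,d\tau=1$ for every measure $\tau$ on $Q$. By the minimax theorem there is a finitely supported probability measure $\sigma_n$ on $\Gamma$ with $\sum_g\sigma_n(g)\varphi(gy)\geq1-1/n^2$ for all $y\in Q$. Let $\check\sigma_n$ be its image under inversion, and put
\[\mu_n=\tfrac14\big(\sigma_n+\check\sigma_n+\delta_{\gamma_n}+\delta_{\gamma_n^{-1}}\big),\qquad\mu=\sum_{n\geq1}2^{-n}\mu_n.\]

Generate each letter of $\omega$ by first choosing a level $n$, and then one of the four summands of $\mu_n$. Fix $n$, and let $t$ be the first time at which the level is at least $n$. With probability $\frac18-o(1)$ we have $t\leq4^n$ and $\omega_t$ is drawn from $\sigma_n$. Condition on this event and on $u=w_{t-1}\in F_n$. As $\eta_\omega=u\omega_t\eta_{\omega^{(t)}}$, the conditional expectation of $\eta_\omega(uU_n)$ is $\sum_g\sigma_n(g)\,g\eta(U_n)\geq1-1/n^2$.

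By Markov's inequality, for large $n$ there is probability at least $\frac19$ that $\eta_\omega$ gives mass at least $1-1/n$ to a set of diameter less than $1/n$ missing $R_n$. With probability at least $\frac19$ this happens for infinitely many $n$, and then $\eta_\omega$ is a point mass outside $R$. This last event is shift-invariant, so it has probability $1$.
\end{proof}

We let $\Gamma$ act on $\{0,1\}^\Gamma$ by $(hy)(g)=y(h^{-1}g)$.

\begin{proposition}\label{subshift}
Suppose that the language and $M$ are countable, that $\Gamma=G(M)$, and that $S_G(M)$ has no invariant measure. Then there are an admissible $\mu$ and a minimal subflow $Y\subseteq\{0,1\}^\Gamma$ with more than one point, such that $Y$ carries a boundary and contains the indicator function of an externally definable set.
\end{proposition}
\begin{proof}
Let $X$ be a minimal subflow of $S_G(M)$. By Fact \ref{proximal}, let $Q$ be a minimal strongly proximal flow of measures on $X$. Let $R$ be the union, over all clopen $D\subseteq X$, of the topological boundaries of the open sets $\{y\in Q:y(D)>0\}$. Take $\mu$ from Lemma \ref{choose mu}, and let $\eta$ be stationary on $Q$, with $\eta_\omega=\delta_{y(\omega)}$.

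The barycentre $\nu$ of $\eta$ is a stationary measure on $X$, and $\nu_\omega=y(\omega)$. By Lemma \ref{unique}, $\nu$ is extreme. By Proposition \ref{not full}, we may fix $\omega$ such that $y_0=\lim w_n\nu$ lies in $Q\setminus R$ and does not have full support. Choose a nonempty clopen $D\subseteq X$ with $y_0(D)=0$, and define $\Phi:Q\to\{0,1\}^\Gamma$ by
\[\Phi(y)(g)=1\iff y(gD)>0.\]
This map is Borel and equivariant, and it is continuous at every point outside $R$.

Let $Y$ be the orbit closure of $\Phi(y_0)$. Since $Q$ is minimal and $\Phi$ is continuous at $y_0$, the point $\Phi(y_0)$ is uniformly recurrent, so $Y$ is minimal. Since $\Gamma y_0$ is dense, $\Phi(Q\setminus R)\subseteq Y$, so the image of $\eta$ is a boundary on $Y$. Finitely many translates of $D$ cover $X$, so $\Phi(y_0)$ takes both values. Hence $Y$ is not a point.

It remains to see that $E=\{g:y_0(gD)>0\}$ is externally definable. By Fact \ref{families}(1) and diagonalization, a subsequence $(v_l)$ of $(w_n)$ converges pointwise on $X$ to a Borel map $p$. By dominated convergence, $y_0(gD)=\nu(p^{-1}(gD))$. Now $\nu$ is quasi-invariant and extreme. So for a Borel set $A$, the set $\Gamma A$ has measure $1$ if $\nu(A)>0$, and measure $0$ otherwise. As $\Gamma$ is countable, there is therefore $x\in X$ such that, for all $g$,
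\[g\in E\iff p(\gamma x)\in gD\text{ for some }\gamma\in\Gamma.\]
Let $D'\subseteq G$ be an $M$-definable set inducing $D$ on $X$. Let $b$ realize $x$, and let $c$ realize the limit of $\operatorname{tp}(v_l/Mb)$ along a nonprincipal ultrafilter. Then
\[E=\{g\in G(M):c\gamma b\in gD'\text{ for some }\gamma\in G(M)\},\]
which is externally definable by Fact \ref{nip}(1).
\end{proof}

\subsection{Ping-pong}
In this subsection $\mu$ is admissible, $Y\subseteq\{0,1\}^\Gamma$ is a minimal tame subflow with more than one point, and $\eta$ is a boundary on $Y$, with $\eta_\omega=\delta_{y(\omega)}$. By minimality $\eta$ has full support. It also has no atoms. Indeed, the atoms of largest mass would form a finite invariant set, so $\eta$ would be uniform on $Y$, and $\eta=\eta_\omega$ would be a point mass.

`Partition' means a finite partition into nonempty clopen cells. A set $U$ \emph{splits} $V$ if $V$ meets both $U$ and its complement. The first lemma is in the spirit of the theorem that tameness implies regularity \cite{FGJO}.

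\begin{lemma}\label{few splits}
For every clopen $U$ and $\varepsilon>0$ there is a partition such that, for every $g\in\Gamma$, the cells split by $gU$ have total measure less than $\varepsilon$. Every finer partition has the same property.
\end{lemma}
\begin{proof}
Otherwise, take partitions $\QQ_m$ with mesh tending to $0$, and $g_m\in\Gamma$, such that the union $C_m$ of the cells of $\QQ_m$ split by $g_mU$ has measure at least $\varepsilon$. We may assume that $C_m$ converges to a closed set $C$ in the Hausdorff metric. Then $\eta(C)\geq\varepsilon$, and every open set meeting $C$ is split by $g_mU$ for all large $m$.

By (\ref{levy}), $C$ has translates of measure arbitrarily close to $1$. So any finitely many nonempty open sets all meet one translate of $C$, and hence are all split by one translate of $U$. Applying this repeatedly to the atoms of the sets already chosen gives an infinite independent sequence of translates of $U$. This contradicts tameness. The assertion about finer partitions is clear.
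\end{proof}

Fix a partition $\PP$ given by the lemma for the set $D=\{y:y(1)=1\}$ and $\varepsilon=\frac18$. Say that a time $t$ is \emph{bad} for a set $V$ if $w_t^{-1}V$ is not contained in a cell of $\PP$. The key step is that contraction at the single scale $\PP$, for half of the time, forces contraction at every scale.

\begin{lemma}\label{all scales}
For nonempty clopen sets $U$ and $V$,
\[\pr\big(U\text{ splits }w_n^{-1}V,\text{ and at most }n/2\text{ of the times }t\in[n]\text{ are bad for }V\big)\longrightarrow0.\]
\end{lemma}
\begin{proof}
Every clopen set is a Boolean combination of finitely many translates of $D$. So we may assume that $U$ is a translate of $D$. Let $y$ have law $\eta$ and be independent of $\omega$. Put $y_t=w_t^{-1}y$ and $U_t=\omega_{t+1}\cdots\omega_nU$. Let $I_t$ be the indicator of the event that $U_t$ splits the cell of $\PP$ containing $y_t$.

If $U$ splits $w_n^{-1}V$, then $U_t$ splits $w_t^{-1}V$. If also $y\in V$ and $t$ is not bad, then $I_t=1$. So the probability in the statement is at most $\pr(\sum_{t\in[n]}I_t\geq n/2)/\eta(V)$.

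Fix $0<\delta<\frac18$ and a $\delta$-predictor $c:\Gamma^k\to\PP$. For $t\geq k$ put $c_t=c(\omega_t^{-1},\dots,\omega_{t-k+1}^{-1})$, and let $J_t$ be the indicator of the event that $U_t$ splits $c_t$. By symmetry and stationarity, the tuple $(\omega_t^{-1},\dots,\omega_{t-k+1}^{-1},y_t)$ has the same law as $(\omega_1,\dots,\omega_k,y(\omega))$. Hence $\pr(y_t\notin c_t)<\delta$, and so $\pr(I_t\neq J_t)<\delta$.

Let $\mathcal G_t$ be the $\sigma$-algebra generated by $\omega_{t+1},\dots,\omega_n$. It determines $U_t$ and is independent of $c_t$. By the choice of $\PP$, we get $\mathbb E(J_t\mid\mathcal G_t)\leq\frac18+\delta\leq\frac14$. As $J_t$ is $\mathcal G_{t-k}$-measurable, two of the bounded variables $J_t-\mathbb E(J_t\mid\mathcal G_t)$ are orthogonal whenever their indices differ by at least $k$. By Chebyshev's inequality, $k+\sum_{t=k}^nJ_t\leq3n/8$ with probability tending to $1$. By Markov's inequality, the probability that $I_t\neq J_t$ for at least $n/8$ values of $t$ is at most $8\delta$. So $\limsup_n\pr(\sum_t I_t\geq n/2)\leq8\delta$, and $\delta$ was arbitrary.
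\end{proof}

\begin{proposition}\label{ping-pong}
$Y$ has a nonempty freely wandering clopen subset. In particular, $\Gamma$ contains a free group of rank $2$.
\end{proposition}
\begin{proof}
Fix a small $\varepsilon>0$. Apply Lemma \ref{few splits} to the cells of $\PP$, and use that $\eta$ has no atoms. This gives a partition $\QQ$ into cells of measure less than $\varepsilon$ such that, for every $g$, the cells $V\in\QQ$ for which $gV$ is not contained in a cell of $\PP$ have total measure less than $\varepsilon$. Let $\kappa>0$ be the least measure of a cell of $\QQ$, and let $c:\Gamma^k\to\QQ$ be an $\varepsilon\kappa$-predictor.

For large $n\geq2k$, let $a$ and $b$ be independent words, each consisting of $n$ independent $\mu$-random letters. Regard $a^{-1}$ and $b^{-1}$ as the formally inverted words, which have the same law. For $s\in\Sigma=\{a,a^{-1},b,b^{-1}\}$, let $V_s\in\QQ$ be the value of $c$ on the first $k$ letters of $s$. Let $V_0\in\QQ$ be the cell of a further independent $\eta$-random point. These five cells are independent. Each lies in a given set $\mathcal S$ of cells with probability at most $\eta(\bigcup\mathcal S)+\varepsilon$. We claim that each of the following fails with probability $O(\varepsilon)+o(1)$ as $n\to\infty$, where the implied constant is absolute.
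\begin{enumerate}
\item The five cells are distinct.
\item For all $s\in\Sigma$ and $V\in\QQ$, the set $sV$ meets $V_s$.
\item For all $s\in\Sigma$ and $s'\in\Sigma\cup\{0\}$ with $s'\neq s^{-1}$, the set $sV_{s'}$ is contained in a cell of $\QQ$.
\end{enumerate}

For (1), two given cells coincide with probability at most $2\varepsilon$.

For (2), the identity in (\ref{levy}) shows that $s\eta(Y\setminus V_s)$ has expectation less than $\varepsilon\kappa$. So it is less than $\kappa$ except with probability $\varepsilon$. On the other hand, $s\eta(sV)=\eta(V)\geq\kappa$.

For (3), use the word $s^{-1}$ as the path, so that $w_n^{-1}=s$. For $t\leq n-k$, the element $w_t$ depends only on the last $t$ letters of $s$. Since $s'\neq s^{-1}$, it is independent of $V_{s'}$. So $t$ is bad for $V_{s'}$ with probability at most $2\varepsilon$. By Markov's inequality, more than $n/2$ times are bad for $V_{s'}$ with probability at most $4\varepsilon+2k/n$. Now apply Lemma \ref{all scales} to each of the finitely many pairs of cells of $\QQ$.

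So there is an outcome in which (1)--(3) hold. By (2) and (3), $sV_{s'}\subseteq V_s$ whenever $s'\neq s^{-1}$. A nonempty reduced word $s_1\cdots s_m$ in $a$ and $b$ therefore maps $V_0$ into $V_{s_1}$, which is disjoint from $V_0$. Hence $a$ and $b$ freely generate a free group, under which the translates of $V_0$ are pairwise disjoint.
\end{proof}

\subsection{Returning to definable sets}
The following uses the alternation argument that underlies honest definitions; see \cite[Chapter 3]{Si}.

\begin{lemma}\label{descent}
Let $M\prec\FC$ be small. If $G(M)$ is a finite union of externally definable sets that are freely wandering in $G(M)$, then $G$ is a finite union of definable freely wandering sets.
\end{lemma}
\begin{proof}
Suppose not. Then the formula $x\in G$ is consistent with the set of formulas $x\notin D$, for all definable freely wandering $D$. By Fact \ref{nip}(2), this partial type extends to a global $M$-invariant type $p$.

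Write the given sets as $\varphi_i(M,c)$, for $i\in[r]$, where $c$ lies in a small $N\succ M$ and each $\varphi_i$ implies $x\in G$. Let $F_i\leq G(M)$ be the corresponding free groups. Take an $|N|^+$-saturated elementary extension $(N',M')$ of the pair $(N,M)$, with $N'\prec\FC$. By elementarity the sets $\varphi_i(M',c)$ cover $G(M')$, and the $F_i$-translates of $\varphi_i(M',c)$ are pairwise disjoint.

For each $i$ there is $\psi_i\in p|_{M'}$ such that $\psi_i(M')$ is contained in $\varphi_i(M',c)$ or disjoint from it. Otherwise, by saturation, we could choose $a_n\in M'$ realizing $p|_{Ma_{<n}}$ so that $\varphi_i(a_n,c)$ holds exactly for even $n$. This Morley sequence is indiscernible, contradicting NIP.

Let $\psi\in p|_{M'}$ be the conjunction of the $\psi_i$ and $x\in G$. The set $\psi(M')$ is nonempty, so it is contained in some $\varphi_i(M',c)$. Its $F_i$-translates are then pairwise disjoint. As $M'\prec\FC$, the same holds for $\psi(\FC)$. This contradicts the choice of $p$.
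\end{proof}

\begin{theorem}\label{free}
Suppose $G$ is not definably amenable. Then $G(M)$ contains a free group of rank $2$ for every model $M$, and $G$ is a finite union of definable freely wandering sets.
\end{theorem}
\begin{proof}
As in Corollary \ref{two sets}, there is an instance of (\ref{witness}) involving finitely many formulas and finitely many elements of $M$. Pass to a countable reduct in which $G$ and these formulas are defined, and to a countable elementary submodel of $M$ containing these elements. It suffices to prove the theorem there. So we may take $\mu$ and $Y$ from Proposition \ref{subshift}, with $1_E\in Y$ for an externally definable $E$.

To a clopen $U\subseteq Y$ assign the set $\{x\in G(M):x\cdot1_E\in U\}$. It is a Boolean combination of sets $\{x:x^{-1}g\in E\}$, so it is externally definable. Since the orbit of $1_E$ is dense, this assignment is an equivariant embedding of Boolean algebras. By NIP, $Y$ is therefore null.

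Proposition \ref{ping-pong} now gives a free subgroup of $G(M)$ and a nonempty freely wandering clopen $V\subseteq Y$. By minimality, finitely many translates of $V$ cover $Y$. Their images under the embedding satisfy the hypothesis of Lemma \ref{descent}.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{vN}.

\section{The tame case}\label{tame section}
In this section $\Gamma$ is again arbitrary. A continuous $f\geq0$ weakly divides exactly when it vanishes on $pX$ for some $p\in\beta\Gamma$. If a clopen set $D$ divides, then $1_D$ weakly divides. In a null flow the converse holds, by Lemma \ref{criterion}.

\begin{theorem}\label{tame positive}
Let $X$ be a tame flow in which $\max\{f_1,f_2\}$ weakly divides whenever $f_1$ and $f_2$ do. Then $X$ has an invariant measure.
\end{theorem}
\begin{proof}
Let $X'$ be the common zero set of the weakly dividing functions. It is closed and invariant. The closed subsets $\{p:f(pX)=\{0\}\}$ of $\beta\Gamma$, for weakly dividing $f$, have the finite intersection property by hypothesis. So there is $p$ with $pX\subseteq X'$, and in particular $X'\neq\varnothing$.

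Every nonempty open subset $W$ of the flow $X'$ has a transversal in $X'$. Otherwise there is $q\in\beta\Gamma$ with $qX'\cap W=\varnothing$, and then the product $qp\in\beta\Gamma$ maps $X$ into $X'\setminus W$. Take a continuous $f\geq0$ that vanishes on $X'\setminus W$ but not on $W$. It weakly divides, contradicting the definition of $X'$.

Suppose $X'$ has no invariant measure. The existence of transversals passes to subgroups and factors. So by Lemma \ref{coboundary} we may assume that $\Gamma$ is countable and $X'$ is metrizable. Choose a transversal for each member $U$ of a countable base of nonempty open sets, and a measure $\tau$ giving positive mass to every point of these transversals. Then there are constants $c_U>0$ with $g\tau(\overline U)\geq c_U$ for all $g$ and $U$. The measures satisfying these inequalities form a closed convex invariant set. For an admissible $\mu$, this set contains a stationary $\nu$, and hence almost surely contains $\nu_\omega$. So $\nu_\omega$ has full support, contradicting Proposition \ref{not full}.
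\end{proof}

A set with a transversal does not divide. Likewise, if every neighbourhood of $z$ has a transversal, then no $f\geq0$ with $f(z)>0$ weakly divides. So the following shows that the analogue of an f-generic type is not enough in a tame flow.

\begin{theorem}\label{tame negative}
The free group $\Gamma$ of rank $2$ has a tame subshift $X$ with no invariant measure, containing a point $z$ all of whose neighbourhoods have transversals.
\end{theorem}
\begin{proof}
Let $S$ consist of two free generators and their inverses. View $x\in S^\Gamma$ as drawing an arrow from each vertex $g$ of the Cayley tree to $g\,x(g)$. For an end $\xi$ of the tree, let $x_\xi$ have all its arrows pointing towards $\xi$. Fix an end $\zeta$ and put $z=x_\zeta$.

For $j\geq1$, choose a normal subgroup $N_j$ of finite index with no nontrivial element of length at most $3j+3$. For a coset $\theta\in\Gamma/N_j$, the balls $B(g,j)$ with $g\in\theta$ are at distance more than $j+3$ from each other. Let $x^j_{\xi,\theta}$ agree with $gz=x_{g\zeta}$ on each such ball $B(g,j)$, and with $x_\xi$ elsewhere. Then $hx^j_{\xi,\theta}=x^j_{h\xi,h\theta}$. Let $X$ be the closure of the set of all $x^j_{\xi,\theta}$.

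\medskip\noindent\emph{Transversals.} Fix $\xi$ and $j$, and consider the finite set $\{x^j_{\xi,\theta}:\theta\in\Gamma/N_j\}$. Each of its translates contains a point agreeing with $z$ on $B(1,j)$. So $z\in X$, and every neighbourhood of $z$ has a transversal.

\medskip\noindent\emph{There is no invariant measure.} Call an edge bare if it carries no arrow. In $x^j_{\xi,\theta}$, a bare edge must be the edge by which the ray from some $g\in\theta$ to $\xi$ leaves $B(g,j)$. So no vertex lies on two bare edges, and this property passes to all of $X$. Under an invariant measure, the expected number of arrows entering the vertex $1$ would be
\[\sum_{s\in S}\pr\big(x(s)=s^{-1}\big)=\sum_{s\in S}\pr\big(x(1)=s^{-1}\big)=1.\]
One arrow leaves $1$, and at most one edge at $1$ is bare. This accounts on average for at most three of the four edges at $1$, a contradiction.

\medskip\noindent\emph{Tameness.} For fixed $j$ the points $x^j_{\xi,\theta}$ form a compact set. So any other $x\in X$ is a limit of such points with $j\to\infty$. A fixed finite set then eventually meets only the ball nearest to $1$. Passing to a subsequence, we find ends $\xi,\xi'$ and a convex set $H\subseteq\Gamma$ such that $x$ agrees with $x_{\xi'}$ on $H$ and with $x_\xi$ off $H$.

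By Fact \ref{families}(1) and diagonalization, it suffices to show that every sequence $(g_n)$ of distinct elements has a subsequence along which $x(g_n)$ is eventually constant for every $x\in X$. Pass to a subsequence such that:
\begin{itemize}
\item $g_n$ converges to an end $\rho$, and the last letter of $g_n$ is constant;
\item either no $g_n$ lies on the ray from $1$ to $\rho$, or they all do and $x_\rho(g_n)$ is constant;
\item for each $j$, the coset $g_nN_j$ is eventually constant.
\end{itemize}
The arrow of $x_\xi$ at $g_n$ points towards $1$ unless $g_n$ lies on the ray from $1$ to $\xi$. So $x_\xi(g_n)$ is eventually constant for every $\xi$. The same follows for $x^j_{\xi,\theta}(g_n)$, which is determined by $x_\xi(g_n)$ and $g_nN_j$. Finally, consider a point given by $\xi,\xi',H$. The eventual values of $x_\xi(g_n)$ and $x_{\xi'}(g_n)$ can differ only if the $g_n$ lie on the ray to $\rho$. In that case, by convexity, the $g_n$ are eventually all inside $H$ or eventually all outside it.
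\end{proof}

\end{document}
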